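\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Cpx}{\mathcal{S}_A}
\newcommand{\Frm}{\mathcal{K}_A}
\newcommand{\SM}{\mathcal{SM}_{A,\mathit{AP}}}
\newcommand{\KM}{\mathcal{KM}_{A,\mathit{AP}}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A Short Proof of the Equivalence\\ between Simplicial Models and Kripke Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knowledge in a multi-agent system can be described by a Kripke model or by a chromatic simplicial complex with labeled vertices. Goubault, Ledent and Rajsbaum proved that the two descriptions form equivalent categories. We give a proof that uses one functor and one equation. The equation shows that a map of facets comes from a unique map of vertices. A labeling is then seen to be a morphism into a fixed complex, so that the theorem for models follows formally from the theorem for frames. The inverse functor and both natural isomorphisms are not needed in the proof, and can be read off the same equation afterwards.
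\end{abstract}

\section{Introduction}

A Kripke frame lists the global states of a system and says which of them each agent confuses. A chromatic simplicial complex lists the local states and says which of them can occur together. Simplicial semantics for epistemic logic rests on the theorem of Goubault, Ledent and Rajsbaum~\cite{GLR18} that these structures form equivalent categories. Their Theorem~1 treats pure chromatic complexes and proper frames. Their Theorem~2 adds atomic propositions, and treats simplicial models and local proper Kripke models.

The proof in~\cite{GLR18} defines a functor $F$ from complexes to frames, and a functor $G$ that glues together one simplex for each state. It compares $FG$ and $GF$ with the identities, and then revisits each of these steps for models. Our goal is to prove both theorems while doing much less.

We work with $F$ alone. Write $X_a$ for the vertex of color $a$ in a facet $X$. A map $f$ of vertices and a map $g$ of facets correspond when
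\[
f(X_a)=g(X)_a .
\]
This equation can be solved for $f$ exactly when $g$ is a morphism of Kripke frames, so $F$ is full and faithful. It is essentially surjective because a proper frame is a set of functions on the agents, and the graphs of these functions are already the facets of a complex. Finally, there is a complex $P$ such that labelings are the morphisms into $P$, and local valuations are the morphisms into $F(P)$. Thus the theorem on models is a corollary of the theorem on frames.

Section~\ref{sec:proof} contains the whole proof. Its only outside ingredient is the textbook criterion for an equivalence of categories. In Section~\ref{sec:inverse} we spell out that criterion in our case, which recovers the functor $G$ of~\cite{GLR18}.

\paragraph{Related work.}
The statements and the functor $F$ are those of~\cite{GLR18}. The equivalence has been extended to impure complexes~\cite{GLR22}, to semi-simplicial sets~\cite{GKLR23}, to chromatic hypergraphs~\cite{GKL23}, and to a setting with beliefs~\cite{Sink26}. These works also proceed by translating in both directions. The last two make explicit use of the projections $X\mapsto X_a$.

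Viewing a global state as a tuple of local states is the idea behind interpreted systems~\cite{FHMV}. The representation of a state by its tuple of equivalence classes is used by Lomuscio, van der Meyden and Ryan~\cite[Section~3.1]{LMR}. Van Ditmarsch, Goubault, Ledent and Rajsbaum~\cite[Section~3.1]{DGLR} state it for all local proper models, and this is the closest precedent for our proof of essential surjectivity. Porter~\cite{Porter} studies the relation between interpreted systems and Kripke models in categorical terms. The complex $P$ is a pseudosphere~\cite{HKR}. Treating labels as a morphism into a fixed object is a standard device, as when a graph coloring is regarded as a map to a complete graph.

We claim none of these ingredients as new. Our contribution is the argument that combines them, in which one test of full faithfulness replaces the construction of the inverse functor, the round trips, and their repetition for models. We have not found it in the treatments we consulted.

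\section{From complexes to frames with a single functor}
\label{sec:proof}

Fix a set $A$ of $n+1$ agents, with $n\ge 0$. Recall that a functor is an equivalence of categories if and only if it is \emph{full and faithful}, meaning bijective on each set of morphisms, and \emph{essentially surjective}, meaning that each object of the target is isomorphic to the image of some object~\cite[Section~IV.4, Theorem~1]{MacLane}.

\paragraph{Complexes and frames.}
A \emph{simplicial complex} is a family of non-empty finite sets, its \emph{simplexes}, closed under taking non-empty subsets. The elements of simplexes are \emph{vertices}, and the maximal simplexes are \emph{facets}. An object of $\Cpx$ is a complex with a coloring $\chi$ of its vertices by $A$, such that each facet $X$ has exactly one vertex $X_a$ of each color $a$ and each simplex lies in a facet. These are the \emph{pure chromatic} complexes of dimension $n$. A morphism of $\Cpx$ is a map of vertices that preserves colors and sends simplexes to simplexes.

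A \emph{Kripke frame} is a set $S$ of states with an equivalence relation $\sim_a$ for each $a\in A$. We write $[s]_a$ for the $\sim_a$-class of $s$. The frame is \emph{proper} if $s=t$ whenever $s\sim_a t$ for all $a$. The category $\Frm$ has the proper frames as objects. Its morphisms are the maps $g$ of states such that $s\sim_a t$ implies $g(s)\sim_a g(t)$.

For a complex $C$ in $\Cpx$, let $F(C)$ be the frame whose states are the facets of $C$, with
\[
X\sim_a Y \iff X_a=Y_a .
\]
It is proper, since a facet is the set of its vertices. A morphism $f:C\to D$ sends a facet $X$ to a simplex $f(X)$ having every color, hence to a facet, and
\begin{equation}\label{eq:image}
f(X)_a=f(X_a).
\end{equation}
So $F(f):X\mapsto f(X)$ preserves each $\sim_a$. Taking images respects identities and composition, and therefore $F:\Cpx\to\Frm$ is a functor.

We need one source of complexes. A \emph{table} is a set $T$ of functions with domain $A$, called its \emph{rows}. We identify a row $t$ with its graph $\{(a,t(a)) \mid a\in A\}$. The non-empty subsets of rows form an object $\la T\ra$ of $\Cpx$, in which $(a,x)$ has color $a$. Its facets are the rows, so
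\begin{equation}\label{eq:table}
F\la T\ra \text{ is the frame on } T \text{ in which } t\sim_a u \iff t(a)=u(a).
\end{equation}

\begin{theorem}[{\cite[Theorem~1]{GLR18}}]\label{thm:frames}
The functor $F:\Cpx\to\Frm$ is an equivalence of categories.
\end{theorem}

\begin{proof}
\emph{Full and faithful.} Let $g:F(C)\to F(D)$ be a morphism. By~\eqref{eq:image}, a morphism $f:C\to D$ satisfies $F(f)=g$ if and only if
\begin{equation}\label{eq:key}
f(X_a)=g(X)_a \qquad\text{for all facets $X$ of $C$ and all $a\in A$.}
\end{equation}
Every vertex of $C$ has the form $X_a$, where $a$ is its color. Moreover $X_a=Y_a$ implies $g(X)_a=g(Y)_a$, because $g$ preserves $\sim_a$. Hence exactly one map of vertices satisfies~\eqref{eq:key}. It preserves colors and sends each facet $X$ onto the facet $g(X)$, so it is a morphism.

\emph{Essentially surjective.} Let $M$ be a proper frame. To each state $s$ assign the row $\hat s: a\mapsto [s]_a$, and let $T_M$ be the table of these rows. Then $\hat s(a)=\hat t(a)$ if and only if $s\sim_a t$. Since $M$ is proper, $s\mapsto\hat s$ is a bijection onto $T_M$. By~\eqref{eq:table} it is an isomorphism $\eta_M:M\to F\la T_M\ra$.
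\end{proof}

\begin{example}
Take agents $a,b,c$ and states $1,2,3$. Suppose that $a$ and $b$ confuse only $1$ and $2$, while $c$ confuses only $2$ and $3$. The table $T_M$ is
\[
\begin{array}{c|ccc}
 & a & b & c\\ \hline
\hat 1 & \{1,2\} & \{1,2\} & \{1\}\\
\hat 2 & \{1,2\} & \{1,2\} & \{2,3\}\\
\hat 3 & \{3\} & \{3\} & \{2,3\}
\end{array}
\]
Each row is a triangle. The first two agree in two columns, so they share an edge. The last two agree in one column, so they share a vertex.
\end{example}

The requirement that facets carry all the colors is left implicit in the first theorem of~\cite{GLR18}, and is explicit in its definition of models. It cannot be dropped when $n\ge1$. Indeed, consider the objects that receive at most one morphism from every object. In $\Frm$ these are the frames with at most one state, so there are two up to isomorphism. If pure complexes of lower dimension were allowed, the full simplex on each non-empty set of colors would be such an object, giving at least three.

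\paragraph{Labelings and valuations.}
Let the set $\AP$ of atomic propositions be the disjoint union of sets $\AP_a$, one for each agent. A \emph{simplicial model} is an object of $\Cpx$ with a \emph{labeling} $\ell$, which gives each vertex $v$ a set $\ell(v)\subseteq\AP_{\chi(v)}$. A \emph{local proper Kripke model} is an object of $\Frm$ with a \emph{valuation} $L:S\to\pow(\AP)$ that is \emph{local}: $s\sim_a t$ implies $L(s)\cap\AP_a=L(t)\cap\AP_a$. A morphism of models is a morphism $f$ of the underlying objects with $\ell'\circ f=\ell$, respectively $L'\circ f=L$. This defines the categories $\SM$ and $\KM$.

For an object $Z$ of a category $\mathcal C$, the \emph{slice} $\mathcal C/Z$ has as objects the morphisms $\lambda:C\to Z$. Its morphisms from $\lambda:C\to Z$ to $\mu:D\to Z$ are the $f:C\to D$ with $\mu\circ f=\lambda$.

\begin{theorem}[{\cite[Theorem~2]{GLR18}}]\label{thm:models}
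Giving each facet $X$ the valuation $\bigcup_{a}\ell(X_a)$ extends $F$ to an equivalence of categories $\SM\to\KM$.
\end{theorem}

\begin{proof}
Let $P=\la\,\prod_{a}\pow(\AP_a)\,\ra$. Its vertices are the pairs $(a,Q)$ with $Q\subseteq\AP_a$, and any non-empty set of vertices with distinct colors is a simplex. So a labeling $\ell$ of $C$ is the same thing as a morphism $\lambda:C\to P$, namely $\lambda(v)=(\chi(v),\ell(v))$. That is,
\[
\SM=\Cpx/P .
\]
Identify a row $t$ of the product with the subset $\bigcup_a t(a)$ of $\AP$. By~\eqref{eq:table}, $F(P)$ is then the frame on $\pow(\AP)$ in which $Q\sim_a Q'$ means $Q\cap\AP_a=Q'\cap\AP_a$. So a local valuation on $M$ is the same thing as a morphism $M\to F(P)$. That is,
\[
\KM=\Frm/F(P).
\]
Under these identifications, the functor in the statement is $\lambda\mapsto F(\lambda)$.

It remains to recall why an equivalence induces an equivalence on slices. The map $f\mapsto F(f)$ is bijective, and $\mu\circ f=\lambda$ holds if and only if $F(\mu)\circ F(f)=F(\lambda)$. So the induced functor is full and faithful. Given $L:M\to F(P)$, fullness provides $\lambda:\la T_M\ra\to P$ with $F(\lambda)=L\circ\eta_M^{-1}$. Then $\eta_M$ is an isomorphism from $L$ to $F(\lambda)$ in the slice.
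\end{proof}

\begin{example}
With three agents and one atom for each, $P$ is the boundary of an octahedron and the states of $F(P)$ are the corners of a cube. A simplicial model is a complex mapped to the octahedron. The corresponding Kripke model is its frame of facets mapped to the cube.
\end{example}

The equivalence respects the truth of epistemic formulas. In the semantics of~\cite{GLR18}, an atom holds at a facet $X$ when it lies in $\bigcup_a\ell(X_a)$, and $K_a\varphi$ holds at $X$ when $\varphi$ holds at every facet $Y$ with $Y_a=X_a$. These are the Kripke clauses for the image of the model under $F$. In the other direction, truth is preserved because $\eta_M$ is an isomorphism of Kripke models.

\section{Recovering the inverse functor}
\label{sec:inverse}

Both theorems are now proved. We add the explicit form of the inverse, which shows that nothing in~\cite{GLR18} has been lost and that no choice principle is involved. The argument is the usual proof of the criterion we quoted.

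\begin{proposition}
The assignment $G(M)=\la T_M\ra$ extends to a functor $G:\Frm\to\Cpx$, with natural isomorphisms $\eta:\mathrm{id}\to FG$ and $\varepsilon:GF\to\mathrm{id}$. On vertices,
\[
G(g)(a,[s]_a)=(a,[g(s)]_a),\qquad \varepsilon_C(a,[X]_a)=X_a .
\]
The same holds for models, where the vertex $(a,[s]_a)$ has label $L(s)\cap\AP_a$.
\end{proposition}

\begin{proof}
For $g:M\to N$ and a complex $C$, full faithfulness gives unique morphisms $G(g)$ and $\varepsilon_C$ with
\[
F(G(g))=\eta_N\circ g\circ\eta_M^{-1},\qquad F(\varepsilon_C)=\eta_{F(C)}^{-1}.
\]
Equations between morphisms of complexes can be tested after applying $F$. The first formula therefore shows that $G$ is a functor, and also that $\eta$ is natural. The preimage of $\eta_{F(C)}$ under $F$ is inverse to $\varepsilon_C$. For $f:C\to D$, the functor $F$ sends both $f\circ\varepsilon_C$ and $\varepsilon_D\circ GF(f)$ to $F(f)\circ\eta_{F(C)}^{-1}$, so $\varepsilon$ is natural. The same reasoning applies to models, by Theorem~\ref{thm:models}. The three explicit formulas are~\eqref{eq:key} for the morphisms $\eta_N\circ g\circ\eta_M^{-1}$, $\eta_{F(C)}^{-1}$ and $L\circ\eta_M^{-1}$.
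\end{proof}

Renaming $(a_i,[s]_{a_i})$ as $[v^s_i]$ turns $G$ into the gluing functor of~\cite{GLR18}.

\section{Conclusions}

A proof by translations in both directions must show that three maps are well defined on glued vertices: the action of $G$ on a morphism, the comparison $GF(C)\to C$, and the labeling of $G(M)$. It must then check that the first two are simplicial, that the comparisons are natural isomorphisms, and that all of this respects labels. We have seen that the three maps are instances of equation~\eqref{eq:key}, which needs to be solved only once, and that the remaining checks are formal. Each hypothesis on the Kripke side is used for one purpose. Preservation of $\sim_a$ makes~\eqref{eq:key} solvable, properness makes $s\mapsto\hat s$ injective, and locality makes $L$ a morphism.

Our argument depends on every facet having every color, so that morphisms send facets to facets. This fails for the impure complexes of~\cite{GLR22}, where the corresponding morphisms of frames are multivalued. We have not examined whether the proofs in that setting can be shortened in the same way.

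\end{document}
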